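# A sharp limit on the enhancement of chaos synchronization by time-varying topologies

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spanning tree in the union of its graphs allows a Markov switching network to synchronize some chaotic map. This criterion does not say how much chaos can be synchronized, or how much temporal variation can help. We answer these questions for undirected networks of any size under any switching law. Let $\mu$ be the Lyapunov exponent of the map and $\lambda$ the algebraic connectivity of the time-averaged graph. The coupling threshold satisfies $\epsilon_c/(1-\epsilon_c)\ge(2/\pi)\mu/\lambda$, and the constant $2/\pi$ is optimal. In continuous time, switching can lower the threshold to any fraction greater than $2/\pi$ of that of the averaged network, but never to a smaller one. More generally, we determine the best synchronizability, relative to $\lambda$, on any compact set of coupling strengths. For intervals it is given by complete elliptic integrals, and periodic networks that act as countercurrent exchangers come arbitrarily close to it. We also bound the onset of synchronization under Markov switching, obtain a sharp limit on windows of switching rates, and find the exact optimal threshold for directed networks with a leader.

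## 1 Introduction

Synchronization of chaotic units is a competition between the instability of each unit and the mixing provided by the network. For coupled maps on $m$ vertices, a standard model is

$$x(t+1)=[I-\epsilon L(t)]\,F(x(t)),\qquad 0<\epsilon<1. \tag{1}$$

Here $F(x)=[f(x^1),\dots,f(x^m)]^\top$, and $L(t)=I-A(t)$ with $A(t)$ a stochastic matrix. We treat in parallel the coupled flows

$$\dot x^i=f(x^i)-\epsilon\sum_{j}L_{ij}(t)x^j,\qquad \epsilon>0, \tag{2}$$

where the $x^i$ are vectors and $L(t)$ is a bounded, piecewise continuous graph Laplacian. A network is called *undirected* if every $L(t)$ is symmetric.

Let $\mu>0$ be the largest Lyapunov exponent of the synchronized orbit. On a static undirected network with algebraic connectivity $\lambda$, flows synchronize for $\epsilon>\mu/\lambda$, and maps require $\epsilon>(1-e^{-\mu})/\lambda$ [1].

For time-varying topologies, Lu, Atay and Jost [2,3] showed that synchronizability is measured by the Hajnal diameter of the sequence of coupling matrices. For irreducible Markov switching with positive diagonals, they proved that this diameter is less than one exactly when the union graph has a spanning tree. Their simulations showed that temporal variation can either help or hinder synchronization, and they left this effect for further study.

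Later work extended the connectivity criterion to ergodic graph processes [4], and second moments give guaranteed rates of convergence [5,6]. Sufficiently fast switching inherits synchronization from the averaged network [7,8]. At other speeds, switching may slow down diffusion [9], and the order of the links can be optimized [10]. Synchronization can also appear in windows of switching rates where the averaged network fails [11,12]. Zhang and Strogatz [13] used commuting Laplacians to outperform every static network with the same coupling budget. These works establish that temporal variation can be an advantage, but they do not determine how large the advantage can be.

In this paper we determine the largest advantage for undirected networks of the forms (1) and (2). The spanning tree condition states that the averaged graph has $\lambda>0$. We replace it by the optimal inequality between $\lambda$, $\mu$ and the range of coupling strengths on which synchronization holds. The inequality requires no commutativity, stationarity or separation of time scales, and it does not involve $m$.

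The proofs draw on two older ideas. The first is to make a parameter complex, as in Herman's estimates of Lyapunov exponents [14], the Bode–Fano limits for passive circuits [15], and the multivariate trace inequalities of [16]. The second is that pairwise contacts in countercurrent order can almost interchange the temperatures of two bodies [17,18]. We show that the bound given by the first idea is exactly what the second can achieve.

## 2 Theoretical analysis

Let $P_t$ be the transition matrix of the coupling alone. Thus $P_t=[I-\epsilon L(t-1)]\cdots[I-\epsilon L(0)]$ for maps, and $\dot P_t=-\epsilon L(t)P_t$ with $P_0=I$ for flows. It is convenient to use the parameter

$$z=\frac{\epsilon}{1-\epsilon}\quad\text{for maps},\qquad z=\epsilon\quad\text{for flows}.$$

In both cases $z$ ranges over $(0,\infty)$.

**Definition 1.** Let $\operatorname{diam}P$ be the largest distance between two rows of $P$. The *synchronization rate* and the *threshold* are

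$$r(z)=-\limsup_{t\to\infty}\frac1t\log\operatorname{diam}P_t,\qquad z_c=\inf\{\alpha>0:\ r(z)>\mu\text{ for all }z\ge\alpha\}.$$

The Hajnal diameter of [2] is $e^{-r}$, and the largest transverse Lyapunov exponent is $\mu-r$. The synchronization criterion of [2,3] reads $r>\mu$, while for $r<\mu$ the synchronized orbit is linearly unstable. Throughout, "synchronizes" means $r>\mu$.

For the rest of this section, networks are undirected. The space $V=[1,\dots,1]^\perp$ is then invariant. Up to factors depending only on $m$, $\operatorname{diam}P_t$ equals the Euclidean operator norm $\|P_t\|_V$ of the restriction to $V$.

Let $\lambda_t$ be the smallest eigenvalue on $V$ of the average of $L$ over the time interval $[0,t)$, and put

$$\lambda=\liminf_{t\to\infty}\lambda_t .$$

If the network is driven by an ergodic metric dynamical system, $\lambda$ is almost surely the algebraic connectivity of $\mathbb EL$. We write $K(k)$ and $E(k)$ for the complete elliptic integrals of modulus $k$, so that $K(0)=\pi/2$.

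**Theorem 1.** *The following hold for both maps and flows.*

*(a) If an undirected network has $r\ge\mu$ on $[\alpha,\beta]$, where $0<\alpha<\beta$, then*

$$\mu\le\lambda\,\alpha\,K(\alpha/\beta). \tag{3}$$

*In particular, every undirected network satisfies*

$$z_c\ge\frac2\pi\,\frac\mu\lambda. \tag{4}$$

*(b) Given $\alpha,\delta>0$, there is a periodic undirected network with*

$$z_c\le\alpha\le\Big(\frac2\pi+\delta\Big)\frac\mu\lambda .$$

*This holds for every $\mu>0$ in the case of flows, and for every sufficiently small $\mu>0$ in the case of maps.*

Theorem 1 comes from the solution of a more general extremal problem. Let $Z\subset(0,\infty)$ be compact and nonempty, and let $g$ be positive and continuous on $Z$. Define $C(Z,g)$ as the supremum of the numbers $c$ for which some undirected network, of any size and with $\lambda>0$, satisfies $r\ge c\lambda g$ on $Z$. For $a,z>0$ and a positive measure $\rho$, set

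$$\gamma(z,a)=\log\left|\frac{z+a}{z-a}\right|,\qquad h_a(z)=\frac a2\,\gamma(z,a),\qquad H(\rho)=\sup_{a>0}\int h_a\,d\rho .$$

**Theorem 2.** *For both maps and flows,*

$$C(Z,g)=\inf_\rho\frac{H(\rho)}{\int g\,d\rho}, \tag{5}$$

*where $\rho$ ranges over the nonzero finite positive measures on $Z$. The value is unchanged if only periodic networks are allowed. For $Z=[\alpha,\beta]$ and $k=\alpha/\beta<1$,*

$$C(Z,1)=\alpha K(k),\qquad C(Z,z)=\Big(1-\frac{K(k)-E(k)}{kK(k)}\Big)^{-1}. \tag{6}$$

**Remark 1.** By (6), the constant in (3) is optimal for every interval. If $Z$ is a single point, (5) gives $C=\infty$. Thus $r/\lambda$ can be arbitrarily large at one finely tuned coupling strength, and a universal bound has to concern a range of strengths.

We first prove the inequality behind the upper bounds.

**Lemma 1.** *Let $\rho$ be a finite positive measure on $(0,\infty)$ with $H(\rho)<\infty$. Every undirected network satisfies*

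$$\int r\,d\rho\le\lambda H(\rho).$$

*Proof.* Fix $t$, and let $u\in V$ be a real unit eigenvector belonging to $\lambda_t$. Consider $\varphi(z)=u^\top P_t(z)u$ for complex $z$ with $\operatorname{Re}z\ge0$.

For maps, each factor of $P_t$ has the form $(I+zA)/(1+z)$. This is a normal matrix with eigenvalues $(1+sz)/(1+z)$, where $s\in[-1,1]$, so it is a contraction. For flows, a solution of $\dot y=-zLy$ satisfies $\frac d{dt}\|y\|^2=-2(\operatorname{Re}z)\,y^*Ly\le0$.

In both cases $|\varphi|\le1$ on the closed right half-plane, $\varphi$ is analytic across the imaginary axis, and

$$\varphi(z)=1-t\lambda_tz+O(z^2).$$

Let $\zeta_j=a_je^{i\psi_j}$, with $a_j>0$, be the zeros of $\varphi$ in the open right half-plane. The canonical factorization of bounded analytic functions [19, Ch. II] gives, for real $z>0$,

$$-\log|\varphi(z)|=\sum_j\log\left|\frac{z+\bar\zeta_j}{z-\zeta_j}\right|+\frac1\pi\int_{\mathbb R}\frac{z}{z^2+y^2}\log\frac1{|\varphi(iy)|}\,dy+c_\infty z, \tag{7}$$

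with $c_\infty\ge0$. There is no singular measure on the axis, because $\varphi$ is analytic across it.

All terms in (7) are nonnegative. Dividing by $z$, letting $z\downarrow0$ and using Fatou's lemma, we obtain

$$\sum_j\frac{2\cos\psi_j}{a_j}+\frac1\pi\int_{\mathbb R}\frac1{y^2}\log\frac1{|\varphi(iy)|}\,dy+c_\infty\le t\lambda_t. \tag{8}$$

Put $w=2az/(a^2+z^2)$, so that $\gamma(z,a)=\operatorname{artanh}w$. For $\zeta=ae^{i\psi}$, convexity of $\operatorname{artanh}$ gives

$$\log\left|\frac{z+\bar\zeta}{z-\zeta}\right|=\operatorname{artanh}(w\cos\psi)\le\frac{2\cos\psi}{a}\,h_a(z).$$

The inequality $w\le\operatorname{artanh}w$ gives $z/(z^2+y^2)\le y^{-2}h_{|y|}(z)$. Finally, $h_a(z)\to z$ as $a\to\infty$, so $\int z\,d\rho\le H(\rho)$. Integrating (7) and using (8), we conclude that

$$\int-\log|\varphi|\,d\rho\le t\lambda_tH(\rho).$$

Now $0\le-\log\|P_t\|_V\le-\log|\varphi|$. Divide by $t$ and apply Fatou's lemma along a sequence of times for which $\lambda_t\to\lambda$. ∎

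**Remark 2.** For ergodic driving, $r(z)$ is almost surely constant for each $z$. By Fubini's theorem, Lemma 1 and the bounds derived from it also hold for this constant.

**Remark 3.** The proof works in a weighted inner product if $d_iL_{ij}(t)=d_jL_{ji}(t)$ for fixed $d_i>0$. It therefore covers the degree-normalized coupling of [2] on undirected graphs whose degrees do not change in time. That coupling is already symmetric when every component is regular, as in the meet-for-dinner model.

The proof of Lemma 1 suggests looking for networks in which $\varphi$ is a product of factors $(a-z)/(a+z)$. We now construct them.

**Lemma 2.** *Let $a_1,\dots,a_d$ be positive rationals, let $\theta_j\in\{\frac12,1\}$, and put*

$$b_j(z)=1-\frac{2\theta_jz}{a_j+z}.$$

*For any $\alpha,\delta>0$, there is a periodic undirected network, with period $T$, such that*

$$0<T\lambda\le\sum_j\frac{2\theta_j}{a_j}+\delta,\qquad \|P_T\|_V\le\prod_j|b_j(z)|+\delta\quad\text{for all }z\ge\alpha .$$

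*Each of its graphs consists of a single edge or of two disjoint complete graphs.*

*Proof.* We begin with maps. For a large even $n$, take the vertex sets $S_+=\{v_1,\dots,v_n\}$ and $S_-=\{w_1,\dots,w_n\}$. Let $u$ be the vector equal to $\pm1$ on $S_\pm$.

Write $a_j=q_j/p_j$ with positive integers $p_j,q_j$. Reserve the last $n_0=\sum_jp_jq_j$ vertices of $S_+$ as *relays*. One period consists of $d$ exchange phases, with a mixing phase before, between and after them. Constants in $O(\cdot)$ will be independent of $n$ and $z$.

*Mixing phases.* For $\lfloor\sqrt n\rfloor$ steps, use the complete graphs on $S_+$ and $S_-$ with weights $1/(n-1)$. Their Laplacian annihilates $u$ and has the eigenvalue $n/(n-1)$ on $V\cap u^\perp$. On $V$, the transition matrix of this phase therefore differs from the projection $\Pi=uu^\top/(2n)$ by $o(1)$ in norm, uniformly for $z\ge\alpha$.

*Exchange phases.* Consider phase $j$ and drop the index. Put $N=\theta n-n_0$. Choose distinct relays $y_{l,i}$, for $1\le l\le p$ and $1\le i<q$, which no other exchange phase uses. The phase has rounds $s=p+1,\dots,N-p$. Round $s$ uses the $p$ disjoint paths

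$$v_{s-l},\ y_{l,1},\ \dots,\ y_{l,q-1},\ w_{s+l}\qquad(l=1,\dots,p).$$

The paths are processed one at a time. The $q$ edges of a path are switched on from left to right, each alone, with weight one, for one step. In the linear dynamics, such a step moves $\epsilon$ times the difference of the two values from the left vertex to the right vertex. Let $B$ be the transition matrix of the phase.

We exhibit a trajectory in which every step moves the same amount,

$$J=\frac{2z}{q+pz}.$$

Suppose that at the start of a round the values along path $l$ are

$$1-(l-1)J\ \text{ at position }0,\qquad 1-lJ-iJ/z\ \text{ at positions }i=1,\dots,q. \tag{9}$$

Since $qJ/z=2-pJ$, the last value is $-1+(p-l)J$. All these values lie in $[-1,1]$. When an edge is switched on, its ends differ by $J+J/z=J/\epsilon$, so exactly $J$ is moved. After the round each relay has its old value, each $v_{s-l}$ has lost $J$, and each $w_{s+l}$ has gained $J$.

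In the next round, $v_{s-l}$ lies on path $l+1$ if $l<p$, and $w_{s+l}$ lies on path $l-1$ if $l>1$. Their values are those required by (9). The two newly used vertices, at the start of path $1$ and at the end of path $p$, need the values $1$ and $-1$.

Hence (9) holds in every round if the initial vector $x^0$ is given by (9) on the paths of the first round and equals $u$ elsewhere. In particular, $\|x^0-u\|_1=O(1)$.

Each completed path moves $J$ from $S_+$ to $S_-$, so

$$u^\top Bx^0=u^\top x^0-2pJ(N-2p).$$

Since $B$ is doubly stochastic, $|u^\top B(x^0-u)|\le\|x^0-u\|_1$. Therefore

$$\frac{u^\top Bu}{2n}=1-\theta pJ+O(1/n)=b(z)+O(1/n). \tag{10}$$

All phases are contractions. Thus, on $V$, the matrix $P_T$ differs from $(\prod_jb_j)\Pi$ by $o(1)$ in norm, uniformly for $z\ge\alpha$.

*The averaged graph.* Let $\xi$ equal $u$, except that $\xi(y_{l,i})=1-2i/q$ on the relays of each phase. An exchange phase has at most $\theta npq$ steps, and in each of them $\xi^\top L\xi=4/q^2$. In a mixing step,

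$$\xi^\top L\xi=(\xi-u)^\top L(\xi-u)=O(1).$$

The projection of $\xi$ onto $V$ has squared norm $2n+O(1)$. Rayleigh's principle gives

$$T\lambda\le\frac{4n\sum_j\theta_j/a_j+O(\sqrt n)}{2n+O(1)}.$$

The union graph is connected, so $\lambda>0$. Taking $n$ large proves the lemma for maps.

*Flows.* Use the same schedule with $q=1$ and a large $p$. Keep each edge on for the time $1/(pa)$, and run each mixing phase for the time $\sqrt n$. An edge then acts as one step of the map model with parameter $z'=\tanh(z/(pa))$. By (10), the multiplier of the phase is

$$1-\frac{2\theta\,pz'}{1+pz'}+O(1/n).$$

As $p\to\infty$, the function $pz'/(1+pz')$ increases to $z/(a+z)$. The convergence is uniform on $[0,\infty]$ by Dini's theorem. The phase contributes at most $\theta np\cdot4/(pa)=4\theta n/a$ to $\int u^\top Lu\,dt$, and the mixing phases contribute nothing. Choosing first $p$ and then $n$ large completes the proof. ∎

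*Proof of Theorem 2.* Denote the right side of (5) by $C^*$. Lemma 1 gives $C(Z,g)\le C^*$.

For the converse, let $0<c<C^*$. Consider the continuous functions $\min(h_a,\Lambda)/g$ on $Z$, with $a$ rational and $\Lambda>0$. We claim that some finite convex combination of them exceeds $c$ everywhere on $Z$.

Otherwise, the Hahn–Banach theorem separates their convex hull from the open convex set of continuous functions exceeding $c$. The separating functional is bounded below on the latter set, so it is positive. It is therefore, after normalization, a probability measure $\rho$ with $\int\min(h_a,\Lambda)/g\,d\rho\le c$ for all rational $a$ and all $\Lambda$. By continuity this holds for all $a>0$. Letting $\Lambda\to\infty$ gives $H(\rho/g)\le c$, which contradicts $c<C^*$.

The weights of the convex combination can be taken rational, since the inequality is strict. We obtain positive rationals $a_j,\nu_j$ with $\sum\nu_j=1$ and $\sum\nu_jh_{a_j}>cg$ on $Z$.

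Choose a positive integer $Q$ such that all $Q\nu_ja_j/2$ are integers. Form a new list in which $a_j$ is repeated $Q\nu_ja_j/2$ times, always with $\theta=1$. For this list,

$$\sum_j\frac2{a_j}=Q,\qquad\prod_j|b_j|\le e^{-Qcg}\quad\text{on }Z. \tag{11}$$

A periodic network satisfies $r\ge-T^{-1}\log\|P_T\|_V$. For small $\delta$, Lemma 2 therefore gives a network with

$$\frac r{\lambda g}\ge\frac{-\log(e^{-Qcg}+\delta)}{(Q+\delta)g}\quad\text{on }Z.$$

The right side tends to $c$ uniformly as $\delta\to0$. This proves (5), using periodic networks only. The values (6) are computed in the appendix. ∎

*Proof of Theorem 1.* The appendix gives a measure $\rho$ on $[\alpha,\beta]$ with $H(\rho)=\alpha K(\alpha/\beta)\int d\rho$. Lemma 1 then yields (3). If $\alpha>z_c$, we may let $\beta\to\infty$ in (3), which proves (4).

For (b), put $c=\pi\alpha/2$ and take a large rational $\beta$. Since $c<\alpha K(\alpha/\beta)$, there is a list satisfying (11) with $Z=[\alpha,\beta]$ and $g=1$. Append $\lceil Qc/\log2\rceil$ entries with $a=\beta$ and $\theta=\frac12$. Each new factor is $\beta/(\beta+z)$, which is at most $\frac12$ for $z\ge\beta$. All factors have modulus at most one, so the extended list satisfies

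$$\prod_j|b_j|\le e^{-Qc}\ \text{ on }[\alpha,\infty),\qquad\sum_j\frac{2\theta_j}{a_j}\le Q\Big(1+\frac{2c+1}{\beta}\Big).$$

By Lemma 2, there are periodic networks for which $r_*=\inf_{z\ge\alpha}r(z)$ has $r_*/\lambda$ arbitrarily close to $\pi\alpha/2$.

It remains to bring $r_*$ just above $\mu$ without changing this ratio. For flows, replacing $L(t)$ by $sL(st)$ multiplies both $r$ and $\lambda$ by any chosen $s>0$. For maps, inserting edgeless graphs to lengthen the period from $T$ to $T'$ multiplies both by $T/T'$. Take the largest $T'$ with $r_*T/T'>\mu$. Then $r_*T/T'=(1+o(1))\mu$ as $\mu\to0$, which proves (b). ∎

## 3 Applications

We apply these results to Markov switching and to changes of the switching rate. We then examine what happens for directed networks.

### 3.1 Markov switching topologies

Consider maps with $L(t)=L_{\sigma(t)}$. The $L_i$ are symmetric, and $\sigma(t)$ is an irreducible finite Markov chain with at least two states. Let $W$ be its transition matrix and $(p_i)$ its stationary distribution. Let $\kappa\in(0,2]$ be the spectral gap of $(W+W^*)/2$ in $\ell^2(p)$. For i.i.d. switching, $\kappa=1$.

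The standard second-moment operator [20] gives a sufficient condition to set beside the necessary condition (3).

**Proposition 1.** *For $0<\epsilon<\frac12$, almost surely*

$$r\ge\frac12\log\Big(1+\frac{2\epsilon\lambda\kappa}{\kappa+4\epsilon}\Big).$$

*Proof.* Consider families $Y=(Y_i)$ of symmetric operators on $V$, with inner product $\sum_ip_i\operatorname{tr}(Y_iY_i')$. Define

$$(WY)_i=\sum_jW_{ij}Y_j,\qquad(DY)_i=(I-\epsilon L_i)Y_i(I-\epsilon L_i),\qquad(XY)_i=\epsilon(L_iY_i+Y_iL_i).$$

On $V$ we have $\mathbb E[P_t^\top P_t\mid\sigma(0)=i]=((DW)^tI)_i$. Let $s\le1$ be the spectral radius of $DW$. Markov's inequality and the Borel–Cantelli lemma give $r\ge-\frac12\log s$.

The operator $DW$ preserves the cone of positive semidefinite families. By the Perron–Frobenius theorem for cones, $DWY=sY$ for some $Y$ of norm one. Diagonalizing each $L_i$ shows that $D^{-1}\ge I+X$ and $0\le X\le4\epsilon$. Let $Y^\perp$ be $Y$ minus its mean with respect to $(p_i)$. Then

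$$1-\kappa\|Y^\perp\|^2\ge\langle Y,WY\rangle=s\langle Y,D^{-1}Y\rangle\ge s(1+\langle Y,XY\rangle).$$

Hence $s(1+\mathcal Q(Y))\le1$, where $\mathcal Q(Y)=\langle Y,XY\rangle+\kappa\|Y^\perp\|^2$.

Choose a plane containing $Y$ that is spanned by a constant unit family $Y^0$ and a unit family of mean zero. On this plane, $\mathcal Q$ has determinant at least $\kappa\langle Y^0,XY^0\rangle\ge2\epsilon\lambda\kappa$. Its largest eigenvalue is at most $\kappa+4\epsilon$. Thus $\mathcal Q(Y)\ge2\epsilon\lambda\kappa/(\kappa+4\epsilon)$. ∎

Let $\epsilon_*$ be the infimum of those $\epsilon_0$ for which the network synchronizes throughout $(\epsilon_0,\frac12)$. Put $y=(e^{2\mu}-1)/(2\lambda)$. If $4y<\kappa$, Proposition 1 gives $\epsilon_*\le y/(1-4y/\kappa)$. Combining this with (3) for $\beta\uparrow1$, we obtain

$$\Big(\frac2\pi-o(1)\Big)\frac\mu\lambda\le\epsilon_*\le(1+o(1))\frac\mu\lambda\qquad\text{as }\frac{\mu}{\kappa\lambda}\to0.$$

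The error terms are uniform in the graphs, their size and the chain. In this regime the averaged graph alone locates the onset of synchronization to within a factor $\pi/2$.

### 3.2 Windows of switching rates

In (2), fix $\epsilon$ and replace $L(t)$ by $L(t/s)$, so that $s$ is the time scale of the switching. This leaves $\lambda$ unchanged and turns the rate into $r(s\epsilon)/s$.

Suppose that an undirected network synchronizes for all $s\in[s_1,s_2]$. Then $r(z)>(\mu/\epsilon)z$ on $[\epsilon s_1,\epsilon s_2]$. Lemma 1 forces $\lambda>0$, and the second formula in (6) gives

$$\epsilon\ge\frac\mu\lambda\Big(1-\frac{K(k)-E(k)}{kK(k)}\Big),\qquad k=\frac{s_1}{s_2}. \tag{12}$$

By Theorem 2 and the rescaling used for Theorem 1(b), the factor in (12) is optimal for every window and every $\mu$.

The factor equals $1-k/2+O(k^3)$. A window of switching rates that spans one decade can therefore save at most about five percent of the coupling needed by the averaged network. This limit concerns coupling through all components, as in (2). The windows analyzed in [12] arise from coupling through a single component.

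### 3.3 Directed networks with a leader

We now drop symmetry in (1) and assume that vertex $1$ receives no input, so that $A_{11}(t)=1$. Suppose that $A(t)$ has a time average $\bar A$, and let

$$\tau=\min_{\emptyset\ne S\subset\{2,\dots,m\}}\ \sum_{i\in S,\ j\notin S}\bar A_{ij}\in[0,1].$$

The averaged graph has a spanning tree exactly when $\tau>0$.

**Theorem 3.** *Every such network satisfies $r\le-\tau\log(1-\epsilon)$. For every $\bar A$, some network with average $\bar A$ attains equality for all $\epsilon\in(0,1)$. Hence, if $\tau>0$, the smallest possible threshold is exactly $\epsilon_c=1-e^{-\mu/\tau}$.*

*Proof.* Let $S$ attain the minimum, and put $y(t)=P_t[0,1,\dots,1]^\top$. Then $y(t)\ge0$ and $y_1(t)=0$. With $c_t=\max_{i\in S}\sum_{j\notin S}A_{ij}(t)\in[0,1]$, we have

$$\min_Sy(t+1)\ge(1-\epsilon c_t)\min_Sy(t)\ge(1-\epsilon)^{c_t}\min_Sy(t).$$

The upper time average of $c_t$ is at most $\tau$, and $\operatorname{diam}P_t$ is at least a constant times $\min_Sy(t)$. This proves the bound.

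For equality we use Edmonds' branching theorem [21] in its fractional form. It states that there are spanning trees directed away from vertex $1$, with weights $\omega_j>0$ summing to $\tau$, whose total weight on each edge is at most the corresponding entry of $\bar A$.

Let $A_j$ be the stochastic matrix in which each vertex $i\ne1$ listens only to its parent in the $j$th tree, and $(A_j)_{11}=1$. Then $\bar A=\sum_{j\ge0}\omega_jA_j$, where $\omega_0=1-\tau$ and $A_0$ is stochastic with $(A_0)_{11}=1$. In cycle $n=1,2,\dots$, use each $A_j$ for $\lfloor n\omega_j\rfloor$ consecutive steps. This sequence has average $\bar A$.

On the invariant space $\{x^1=0\}$, every step is a contraction in the maximum norm. A tree step acts there as $(1-\epsilon)I$ plus a nilpotent matrix. Cycle $n$ therefore has norm at most $cn^{c}(1-\epsilon)^{n\tau}$, with $c$ independent of $n$. The norm of $P_t$ on this space is comparable to $\operatorname{diam}P_t$, so $r\ge-\tau\log(1-\epsilon)$. ∎

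As an example, take three vertices with $\bar A_{21}=\bar A_{32}=s$ and $\bar A_{23}=\bar A_{33}=1-s$, where $0<s<1$. Here $\tau=s$. The two nonzero eigenvalues of $I-\bar A$ have sum $1+s$ and product $s^2$, so the smaller one is at most $s^2$. As $s\to0$ with $\mu\ll s^2$, switching lowers the threshold by an unbounded factor. Theorem 1 therefore cannot extend to all directed networks.

## 4 Conclusions

For undirected networks, the spanning tree criterion has a sharp quantitative form. Temporal variation can raise the synchronization rate, relative to $\lambda$, by an arbitrary factor at one coupling strength. Over a range of strengths the gain is limited exactly by (5), and for the threshold the limiting constant is $2/\pi$. For directed networks with a leader, the corresponding quantity is the total weight of spanning trees that can be packed into the averaged graph.

All thresholds here refer to linear stability. For maps, the optimality of $2/\pi$ is shown for weak chaos, and the best constant at a fixed large $\mu$ is not determined. The nearly extremal networks are large and periodic, and we do not know whether i.i.d. switching can approach the same constant. Directed networks without a leader, and degree-normalized coupling with arbitrary changes of degree, also remain open.

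## Appendix: Evaluation of the extremal constants

Let $Z=[\alpha,\beta]$ and $k=\alpha/\beta$, and write $K=K(k)$ and $E=E(k)$. Put $R(s)=|(s^2-\alpha^2)(s^2-\beta^2)|^{1/2}$. The substitution $s=\alpha\sin\phi$ gives

$$\int_0^\alpha\frac{ds}{R(s)}=\frac K\beta,\qquad\int_0^\alpha\frac{s^2\,ds}{R(s)}=\beta(K-E). \tag{13}$$

Their ratio $s_0^2=\beta^2(1-E/K)$ lies in $(0,\alpha^2)$. Define positive measures on $Z$ by

$$d\eta_0=\frac{\beta\,da}{\pi KR(a)},\qquad d\eta_1=\frac{(a^2-s_0^2)\,da}{\pi R(a)},$$

and let $U_j(z)=\int\gamma(z,a)\,d\eta_j(a)$.

The densities belong to $L^p$ for $1<p<2$. Hence $U_j$ is locally absolutely continuous, and its derivative is the principal value integral of $\partial_z\gamma=2a/(a^2-z^2)$. In the variable $a^2$, the measure $2a\,da/(\pi R(a))$ is the arcsine law. Its Hilbert transform is

$$\chi(z)=\frac1\pi\,\mathrm{p.v.}\!\int_\alpha^\beta\frac{2a\,da}{(a^2-z^2)R(a)}=\begin{cases}1/R(z),&0\le z<\alpha,\\0,&\alpha<z<\beta,\\-1/R(z),&z>\beta.\end{cases}$$

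Consequently,

$$U_0'=\frac\beta K\chi,\qquad U_1'=1+(z^2-s_0^2)\chi,\qquad U_0(0)=U_1(0)=0.$$

By (13), $U_0=1$ on $Z$. The function $U_1-z$ decreases on $(0,s_0)$ and then increases, returning to zero at $\alpha$ by the choice of $s_0$. It vanishes on $Z$ and decreases beyond $\beta$. Thus $U_1\le z$ everywhere, with equality on $Z$.

The numbers $M_j=\int(2/a)\,d\eta_j=U_j'(0)$ are

$$M_0=\frac1{\alpha K},\qquad M_1=1-\frac{K-E}{kK}.$$

For $j=0,1$ and any positive measure $\rho$ on $Z$,

$$\int z^j\,d\rho=\int\frac2a\Big(\int h_a\,d\rho\Big)d\eta_j(a)\le M_jH(\rho).$$

So the infimum in (5) for $g=z^j$ is at least $1/M_j$.

To attain this value, let $\rho$ be the image of $\eta_1/(\alpha\beta)$ under the map $a\mapsto\alpha\beta/a$, which preserves $Z$. Since $\gamma$ is symmetric and $\gamma(z,\alpha\beta/a)=\gamma(\alpha\beta/z,a)$,

$$\int\gamma(z,a)\,d\rho(z)=\frac{U_1(\alpha\beta/a)}{\alpha\beta}\le\frac1a,$$

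with equality for $a\in Z$. Hence $H(\rho)=\frac12$, and

$$\int z^j\,d\rho=\int U_j\,d\rho=\int\frac{d\eta_j(a)}a=\frac{M_j}2 .$$

The infimum therefore equals $1/M_j$. This proves (6) and supplies the measure used in the proof of Theorem 1.

## References

[1] J. Jost, M. P. Joy, Phys. Rev. E **65**, 016201 (2002).

[2] W. Lu, F. M. Atay, J. Jost, *Chaos synchronization in networks of coupled maps with time-varying topologies*, Eur. Phys. J. B **63**, 399 (2008).

[3] W. Lu, F. M. Atay, J. Jost, SIAM J. Math. Anal. **39**, 1231 (2007).

[4] A. Tahbaz-Salehi, A. Jadbabaie, IEEE Trans. Autom. Control **55**, 225 (2010).

[5] S. Boyd, A. Ghosh, B. Prabhakar, D. Shah, IEEE Trans. Inf. Theory **52**, 2508 (2006).

[6] B. Gerencsér, M. Kornyik, *On convergence rate bounds for Markovian push-sum algorithms*, arXiv:2611.30824.

[7] I. V. Belykh, V. N. Belykh, M. Hasler, Physica D **195**, 188 (2004).

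[8] D. J. Stilwell, E. M. Bollt, D. G. Roberson, SIAM J. Appl. Dyn. Syst. **5**, 140 (2006).

[9] N. Masuda, K. Klemm, V. M. Eguíluz, Phys. Rev. Lett. **111**, 188701 (2013).

[10] N. Masuda, *Accelerating coordination in temporal networks by engineering the link order*, arXiv:1510.09085.

[11] O. Golovneva, R. Jeter, I. Belykh, M. Porfiri, Physica D **340**, 1 (2017).

[12] R. Jeter, A. Boateng, M. Porfiri, I. Belykh, *Rate-selective synchronization in switching networks: when timing meets structure*, arXiv:2611.03355.

[13] Y. Zhang, S. H. Strogatz, Nat. Commun. **12**, 3273 (2021).

[14] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[15] R. M. Fano, J. Franklin Inst. **249**, 57 (1950).

[16] D. Sutter, M. Berta, M. Tomamichel, Commun. Math. Phys. **352**, 37 (2017).

[17] E. G. Mishchenko, P. F. Pshenichka, *Reversible temperature exchange upon thermal contact*, arXiv:1702.08845.

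[18] T. Fritz, N. Rivera, *Dynamics from iterated averaging*, arXiv:2508.21416.

[19] J. B. Garnett, *Bounded Analytic Functions* (Academic Press, 1981).

[20] O. L. V. Costa, M. D. Fragoso, R. P. Marques, *Discrete-Time Markov Jump Linear Systems* (Springer, 2005).

[21] J. Edmonds, *Edge-disjoint branchings*, in *Combinatorial Algorithms*, ed. R. Rustin (Algorithmics Press, 1973), p. 91.
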